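\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\scal{\operatorname{scal}}
\def\Ric{\operatorname{Ric}}
\def\vol{\operatorname{vol}}
\def\Ker{\operatorname{Ker}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\K{\mathbb K}
\def\ep{\epsilon}
\def\maD{{\mathcal D}}

\begin{document}

\title[Zero modes on closed spin manifolds]
{Spectral flow and the optimal magnetic criterion\\ for zero modes on closed spin manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the Dirac operator of the round $n$-sphere, coupled to a real one-form $A$, has a zero mode, then the $L^{n/2}$ norm of the magnetic field $dA$ is bounded from below. Frank and Loss found such a bound. Wang and Zhang recently doubled it, and asked whether their theorem extends to closed spin manifolds. We determine the best inequality of this kind in terms of the Yamabe constant $Y$. For $n\geq3$ and $Y>0$ it reads $\|dA\|_{n/2}>Y/(4\sqrt{\lfloor (n-1)/2\rfloor})$. In even dimensions this improves the Frank--Loss constant. We then prove that the constant is optimal on every closed spin manifold admitting positive scalar curvature. In particular the doubled inequality fails, for some conformal class, on each of these manifolds.
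\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The aim of this paper is to find how weak a magnetic field on a closed spin manifold can be if it supports a zero mode, that is, a nonzero solution of
$$
D\varphi=iA\cdot\varphi .
$$
Here $D$ is the Dirac operator and $A$ is a real one-form. The question comes from the stability of atoms in magnetic fields \cite{FLL}, and the first zero modes on $\R^3$ were found by Loss and Yau \cite{LossYau}. The existence of a zero mode and the norm $\|dA\|_{n/2}$ are both conformally invariant. It is therefore natural to compare this norm with the Yamabe constant.

We need some notation to describe what is known. Throughout, $M$ is a closed connected spin manifold of dimension $n\geq3$, all metrics and forms are smooth, and
$$
\nu=\lfloor n/2\rfloor,\qquad m=\lfloor (n-1)/2\rfloor,\qquad p=\frac{2n}{n-2},\qquad a_n=\frac{4(n-1)}{n-2}.
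$$
So $m=\nu$ when $n$ is odd and $m=\nu-1$ when $n$ is even. The length of a two-form is given by $|F|^2=\sum_{j<k}F_{jk}^2$, and the Yamabe constant is
$$
Y(M,g)=\inf_{u\neq0}\frac{E(u)}{\|u\|_p^2},\qquad E(u)=\int_M a_n|du|^2+\scal_g u^2 .
$$
In this notation, Frank and Loss \cite{FL1} proved that a zero mode on $\R^n$, or equivalently on the round sphere, forces
\begin{equation}\label{FL}
\|dA\|_{n/2}\geq\frac{Y}{4\sqrt\nu}. \tag{FL}
\end{equation}
Their argument is related to Hijazi's inequality \cite{Hijazi} and its spin$^c$ version \cite{HM}, and it carries over to closed spin manifolds; for that setting see also Julio-Batalla \cite{JB}. Frank and Loss asked for the sharp constant on the sphere. Wang and Zhang \cite{WZ} proved that there
\begin{equation}\label{WZ}
\|dA\|_{n/2}\geq\frac{Y}{2\sqrt\nu}, \tag{WZ}
\end{equation}
and that equality can occur exactly when $n$ is odd. The companion criterion for $\|A\|_n$, due to Frank and Loss \cite{FL2}, is known to extend to closed spin manifolds (see the references in \cite{WZ}). Wang and Zhang ask in the introduction of \cite{WZ} whether their theorem extends as well. They do not prescribe the form of the extension. We take the conformally invariant one, in which $Y$ is the Yamabe constant of the manifold, and we find its best constant in every dimension and on every manifold.

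\subsection*{Statement of the main results}
Our first result is a lower bound. In odd dimensions its constant is that of (\ref{FL}), and we claim no novelty for it. In even dimensions the constant is larger.

\medskip
\noindent{\bf Theorem \ref{lower}}. {\em Assume that $Y(M,g)>0$. If the real one-form $A$ supports a zero mode, then
$$
\|dA\|_{n/2}>\frac{Y(M,g)}{4\sqrt m}.
$$}

Our second result shows that this constant cannot be increased, whatever the manifold. The curvature hypothesis is needed, since without it no metric on $M$ has $Y>0$.

\medskip
\noindent{\bf Theorem \ref{optimal}}. {\em Assume that $M$ admits a metric of positive scalar curvature, and let $\kappa>1/(4\sqrt m)$. Then there are a metric $g$ on $M$ with $Y(M,g)>0$ and a real one-form $A$ supporting a zero mode such that
$$
\|dA\|_{n/2}<\kappa\,Y(M,g).
$$}

Since $1/(4\sqrt m)<1/(2\sqrt\nu)$ for all $n\geq3$, inequality (\ref{WZ}) fails on every such $M$ for some conformal class. On odd dimensional spheres it fails for metrics arbitrarily close to the round one (Corollary \ref{near}). We do not decide whether (\ref{WZ}) holds under an additional assumption, such as the Einstein condition.

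The gain in even dimensions has two sources. The index of the coupled operator vanishes, so zero modes occur in both chiralities. The two resulting estimates can then be averaged by Bonami's two-point inequality \cite{Bonami}, whose constant at the exponent $n/2$ is exactly $m$.

For Theorem \ref{optimal} we start from collapsing Berger spheres. Their use in this subject goes back to Hitchin \cite{Hitchin}, and Erd\H os and Solovej \cite{ES} used the Hopf fibration to construct zero modes. A single zero mode need not survive a change of the manifold, so we work with a family of potentials. In odd dimensions the family has one parameter and nonzero spectral flow. In even dimensions it has two parameters, and a winding number, the relative index of the family, takes the place of the spectral flow. Moving a crossing to another manifold by connected sum is an idea of B\"ar \cite{Baer}; for higher surgeries see \cite{BD}. The Yamabe constant under surgery is studied in \cite{Kobayashi, ADH}. We need to control it and the Dirac family for one and the same metric, so we prove the gluing estimates directly.

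Section 1 fixes conventions and states the two Sobolev inequalities that we quote. Section 2 proves the lower bound. Section 3 constructs the model family. Section 4 moves this family to $M$ and proves Theorem \ref{optimal}.

\section{Preliminary results}

\subsection{Magnetic Dirac operators}
We follow \cite{LM}, so that $X\cdot X=-|X|^2$ and a two-form acts on the spinor bundle $S$ by $F\cdot=\sum_{j<k}F_{jk}\,e_j\cdot e_k\cdot$. For even $n$ we write $S^\pm$ for the half-spinor bundles. For odd $n$ it is convenient to put $S^+=S^-=S$. Hermitian products are linear in the first variable, and $\|\cdot\|$ is the $L^2$ norm.

Set $\nabla^A=\nabla-iA$ and $D_A=D-iA\cdot$. The Schr\"odinger--Lichnerowicz formula gives
\begin{equation}\label{SL}
\|D_A\phi\|^2=\int |\nabla^A\phi|^2+\tfrac14\scal|\phi|^2-\langle i\,dA\cdot\phi,\phi\rangle .
\end{equation}
By Kato's inequality $|d|\phi||\leq|\nabla^A\phi|$, it follows that
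\begin{equation}\label{Kato}
\|D_A\phi\|^2\geq\tfrac14Q(|\phi|)-\sqrt n\int|dA|\,|\phi|^2,\qquad Q(u):=\int4|du|^2+\scal\, u^2 .
\end{equation}
Notice that $Q\leq E$.

Let $L=a_nd^*d+\scal$. If $\tilde g=u^{4/(n-2)}g$, then $\scal_{\tilde g}=u^{-(n+2)/(n-2)}Lu$. Under the usual identification of the spinor bundles, the endomorphism $i\,dA\cdot$ is multiplied by $u^{-4/(n-2)}$, and a zero mode $\varphi$ for $g$ gives the zero mode $u^{-(n-1)/(n-2)}\varphi$ for $\tilde g$.

Finally, let $\vartheta$ be a smooth real function, $\chi_1=\sin\vartheta$ and $\chi_2=\cos\vartheta$. Expanding the squares gives the localization formulae
\begin{align}
E(u)&=E(\chi_1u)+E(\chi_2u)-a_n\int|d\vartheta|^2u^2,\label{IMS1}\\
\|D_A\phi\|^2&=\|D_A(\chi_1\phi)\|^2+\|D_A(\chi_2\phi)\|^2-\int|d\vartheta|^2|\phi|^2 .\label{IMS2}
\end{align}

\subsection{Sobolev inequalities}
The first inequality is due to Varopoulos, see \cite[Chapter 3]{Hebey}.

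\begin{proposition}\label{Sob}
Consider a complete Riemannian $n$-manifold with $\Ric\geq-k$, whose unit balls all have volume at least $v>0$. There is $C=C(n,k,v)$ such that $\|w\|_p^2\leq C(\|dw\|^2+\|w\|^2)$ for all $w\in H^1$.
\end{proposition}

The second is due to Bidaut-V\'eron and V\'eron \cite{BVV}.

\begin{proposition}\label{BV}
Consider a closed Riemannian manifold of dimension $d\geq2$ with $\Ric\geq(d-1)K>0$, with its volume normalized to a probability measure. If $2<q<\infty$ and $(d-2)q\leq2d$, then
$$
\|u\|_q^2-\|u\|^2\leq\frac{q-2}{dK}\|du\|^2\quad\text{for all }u\in H^1 .
$$
\end{proposition}

\section{The lower bound}

\subsection{The estimate for one chirality}
We denote by $V_\pm$ the largest eigenvalue of $i\,dA\cdot$ on $S^\pm$. This is a Lipschitz function on $M$. The next lemma uses Hijazi's change of metric \cite{Hijazi}.

\begin{lemma}\label{one}
If $Y(M,g)>0$ and there is a zero mode which is a section of $S^\pm$, then $4\|V_\pm\|_{n/2}>Y(M,g)$.
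\end{lemma}

\begin{proof}
Write $V=V_\pm$ and assume that $4\|V\|_{n/2}\leq Y(M,g)$. By H\"older's inequality, the lowest eigenvalue of $L-4V$ is nonnegative. Let $u>0$ be its eigenfunction, which is of class $C^2$, and put $\tilde g=u^{4/(n-2)}g$. Then
$$
\scal_{\tilde g}\geq4u^{-4/(n-2)}V,
$$
and the right hand side is four times the largest eigenvalue of $i\,dA\cdot$ on $S^\pm$ for the metric $\tilde g$.

We apply (\ref{SL}) to the corresponding zero mode $\tilde\varphi$. This is allowed because the identity depends continuously on $u$ in the $C^2$ topology. It shows that $\nabla^A\tilde\varphi=0$, so we may assume $|\tilde\varphi|=1$. The real two-form $\beta$ defined by $\langle F,\beta\rangle=\langle iF\cdot\tilde\varphi,\tilde\varphi\rangle$ is then parallel for $\tilde g$, hence coclosed. Using (\ref{SL}) once more, we obtain
$$
E(u)=\int\scal_{\tilde g}\,d\!\vol_{\tilde g}=4\int\langle dA,\beta\rangle_{\tilde g}\,d\!\vol_{\tilde g}=0 .
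$$
This contradicts $Y(M,g)>0$.
\end{proof}

\subsection{Averaging over the chiralities}

\begin{lemma}\label{pointwise}
At every point $V_\pm\geq0$ and
$$
\tfrac12\big(V_+^{n/2}+V_-^{n/2}\big)\leq\big(\sqrt m\,|dA|\big)^{n/2}.
$$
\end{lemma}

\begin{proof}
Write $dA=\sum_{j=1}^\nu f_j\,e^{2j-1}\wedge e^{2j}$ in an orthonormal basis. The operators $ie_{2j-1}e_{2j}$ are commuting involutions, and every choice of signs occurs as their joint eigenvalue. So the eigenvalues of $i\,dA\cdot$ are the numbers $\sum\pm f_j$. If $n$ is odd, then $V_\pm=\sum|f_j|\leq\sqrt m\,|dA|$.

Let $n=2\nu$, so that $\nu=m+1$. We may arrange that $f_1,\ldots,f_m\geq|f_\nu|$. Put $a=f_1+\cdots+f_m$ and $s=f_\nu$. The two half-spinor spaces are distinguished by the product of the signs. Changing an even number of signs in $f_1+\cdots+f_m\pm f_\nu$ does not increase this sum. Hence $V_+$ and $V_-$ are, in some order, $a+s$ and $a-s$, and both are nonnegative. Bonami's inequality states that
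\begin{equation}\label{Bon}
\Big(\frac{(a+s)^\nu+(a-s)^\nu}2\Big)^{2/\nu}\leq a^2+(\nu-1)s^2,\qquad|s|\leq a .
\end{equation}
Since $\nu-1=m$ and $a^2\leq m(f_1^2+\cdots+f_m^2)$, the right hand side is at most $m|dA|^2$, as required.

For completeness we recall the proof of (\ref{Bon}). Take $a=1$, and put
$$
h_k(s)=\tfrac12\big((1+s)^k+(1-s)^k\big),\qquad G=h_\nu^{2/\nu}.
$$
Since $2/\nu\leq1$, we have $G''\leq2(\nu-1)h_\nu^{2/\nu-1}h_{\nu-2}$. By H\"older's inequality, $h_{\nu-2}\leq h_\nu^{1-2/\nu}$. Thus $G''\leq2(\nu-1)$, while $G(0)=1$ and $G'(0)=0$.
\end{proof}

\begin{theorem}\label{lower}
Assume that $Y(M,g)>0$. If the real one-form $A$ supports a zero mode, then $\|dA\|_{n/2}>Y(M,g)/(4\sqrt m)$.
\end{theorem}

\begin{proof}
We claim that there are zero modes in both $S^+$ and $S^-$. This is clear for odd $n$. Let $n$ be even. The conformal class contains a metric of positive scalar curvature, so $D$ is invertible by (\ref{SL}) and conformal covariance. The operator $D_A$ differs from $D$ by a term of order zero which exchanges the chiralities. Its chiral part therefore has index zero, and $\Ker D_A$ has the same dimension in $S^+$ as in $S^-$. This proves the claim.

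Lemmas \ref{one} and \ref{pointwise} now give
$$
\Big(\frac{Y(M,g)}4\Big)^{n/2}<\frac12\int V_+^{n/2}+V_-^{n/2}\leq m^{n/4}\int|dA|^{n/2}. \qedhere
$$
\end{proof}

\begin{remark}
The gain in even dimensions does not hold for connections on arbitrary line bundles. For odd $\nu\geq3$ the manifold $\C P^\nu$ is spin, and its spinor bundle twisted by a square root of the canonical bundle has a parallel section. The field is half the Ricci form of the Fubini--Study metric, and its $L^{n/2}$ norm is exactly $Y/(4\sqrt\nu)$. Here the index is not zero.
\end{remark}

\section{The model family}

\subsection{Berger spheres}
Let $\pi:S^{2m+1}\to B=\C P^m$ be the Hopf fibration. We give $B$ the metric $g_B$ for which $\pi$ is a Riemannian submersion from the unit sphere. Then $\Ric_B=(2m+2)g_B$ and $\scal_B=4m(m+1)$. Let $\xi$ generate the circle action, with period $2\pi$, and let $\eta$ be its dual form for the round metric. We have $d\eta=2\omega$, where $\omega(X,Y)=g_B(JX,Y)$ and $|\omega|=\sqrt m$. For $0<\ep\leq1$ put
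$$
P_\ep=(S^{2m+1},\ \pi^*g_B+\ep^2\eta^2),\qquad t_\ep=\tfrac12(m+1+m\ep^2).
$$
The curvature of $P_\ep$ is bounded independently of $\ep$. Its scalar curvature is the constant $s_\ep=4m(m+1)-2m\ep^2$.

The computation below is a special case of the description of Dirac operators on circle bundles in \cite{AB}.

\begin{lemma}\label{Berger}
There is a spinor $\psi$ of unit length on $P_\ep$ such that
$$
D_{t\eta}\psi=\pm\ep^{-1}(t-t_\ep)\psi\quad\text{for all }t\in\R,
$$
with a sign independent of $t$. If $\ep$ is small enough, then $\Ker D_{t_\ep\eta}=\C\psi$.
\end{lemma}

\begin{proof}
Put $e_0=\xi/\ep$, so that the tangent bundle is $\R e_0\oplus\pi^*TB$. Let $\nabla'$ be the sum of the trivial connection and the pull-back of the Levi-Civita connection of $B$. Choose a horizontal orthonormal frame with $Je_{2j-1}=e_{2j}$. For basic horizontal $X$ we have $\nabla_Xe_0=\nabla_{e_0}X=\ep JX$. Hence, on spinors,
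$$
\nabla_X=\nabla'_X+\tfrac\ep2\,e_0\cdot JX\cdot,\qquad\nabla_{e_0}=\nabla'_{e_0}+\tfrac\ep2\,\omega\cdot .
$$
Set $t_0=(m+1)/2$ and $\nabla''=\nabla'-it_0\eta$, and let $D''=\sum_{j=0}^{2m}e_j\cdot\nabla''_{e_j}$. Since $\sum_{j\geq1}e_j\cdot Je_j=2\omega$, we obtain
\begin{equation}\label{split}
D_{t\eta}=D''-i\,\frac{t-t_0}\ep\,e_0\cdot-\frac\ep2\,e_0\cdot\omega\cdot .
\end{equation}

Consider the line subbundle of $S$ on which $e_{2j-1}e_{2j}=-i$ for all $j$. It is preserved by $\nabla'$. Its curvature is $i/2$ times the Ricci form of $B$, that is, $i(m+1)\omega=it_0\,d\eta$. It is therefore flat for $\nabla''$. As the sphere is simply connected, it has a $\nabla''$-parallel section $\psi$ of unit length. We have $\omega\cdot\psi=-im\psi$. Also $e_0\cdot\psi=\pm i\psi$, because the volume element acts as a scalar. The first assertion now follows from (\ref{split}).

Clifford multiplication on $\psi$ identifies $(S,\nabla'')$ with the pull-back of $\Lambda^{0,*}B$, for one of the complex structures $\pm J$. Write $D''=D_H+\ep^{-1}e_0\cdot\nabla''_\xi$. The horizontal part $D_H$ commutes with $\nabla''_\xi$, which generates the circle action, and it anticommutes with $e_0$. Both summands are symmetric, so
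$$
\|D''\phi\|^2=\|D_H\phi\|^2+\ep^{-2}\|\nabla''_\xi\phi\|^2 .
$$
The eigenvalues of $\nabla''_\xi$ lie in $i\Z$. On invariant sections $D_H$ is the operator $\sqrt2(\bar\partial+\bar\partial^*)$ of $\C P^m$, whose kernel consists of the constants. Hence there is $\gamma_0>0$, independent of $\ep$, such that $\|D''\phi\|\geq\gamma_0\|\phi\|$ for $\phi\perp\psi$. By (\ref{split}), the operator $D_{t_\ep\eta}-D''$ has norm at most $m\ep$. The second assertion follows when $m\ep<\gamma_0$.
\end{proof}

\begin{corollary}\label{near}
Inequality (\ref{WZ}) fails on $P_\ep$ for every $0<\ep<1$.
\end{corollary}

\begin{proof}
Here $n=2m+1$. All the $P_\ep$ have the same normalized volume measure. When $\ep$ decreases, both $|du|^2$ and $s_\ep$ increase. So the Yamabe inequality of the round sphere gives $Y(P_\ep)\geq n(n-1)\vol(P_\ep)^{2/n}$. The form $A=t_\ep\eta$ supports a zero mode, and $|dA|=2t_\ep\sqrt m$. Therefore
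$$
\frac{\|dA\|_{n/2}}{Y(P_\ep)}\leq\frac1{2\sqrt m}\cdot\frac{m+1+m\ep^2}{2m+1}<\frac1{2\sqrt m}. \qedhere
$$
\end{proof}

\subsection{The family of potentials}
If $n$ is odd, we put $N_\ep=P_\ep$ and $\K=\R$. If $n$ is even, we put $\K=\C$ and
$$
N_\ep=P_\ep\times(\R/2\pi\Z,\ \ep^2d\theta^2),
$$
with the bounding (antiperiodic) spin structure on the circle. In both cases $N_\ep$ has dimension $n$ and scalar curvature $s_\ep$. For $z\in\K$ we define
$$
A_z=(t_\ep\pm\ep z)\eta\quad(n\text{ odd}),\qquad
A_z=(t_\ep\pm\ep\operatorname{Re}z)\eta+(\tfrac12\pm\ep\operatorname{Im}z)\,d\theta\quad(n\text{ even}).
$$
The signs are fixed in the next proof. Either orientation of $N_\ep$ is allowed.

\begin{proposition}\label{model}
For every small $\ep$ there are $\gamma\in(0,1]$ and smooth sections $\psi^\pm$ of $S^\pm$, of $L^2$ norm one and equal when $n$ is odd, such that the following hold.
\begin{itemize}
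\item[(i)] $D_{A_z}\psi^+=z\psi^-$ and $D_{A_z}\psi^-=\bar z\psi^+$ for all $z\in\K$.
\item[(ii)] $\|D_{A_z}\phi\|\geq\gamma\|\phi\|$ if $|z|\leq\gamma/4$ and $\phi$ is orthogonal to $\psi^+$ and $\psi^-$.
\end{itemize}
Moreover, as $\ep\to0$, we have $0<Y(N_\ep)\to0$ and, uniformly for $|z|\leq1$,
\begin{equation}\label{ratio}
\frac{\|dA_z\|_{n/2}}{Y(N_\ep)}\longrightarrow\frac1{4\sqrt m}.
\end{equation}
\end{proposition}

\begin{proof}
For odd $n$, (i) is Lemma \ref{Berger}. For even $n$, identify $S^\pm$ with the spinor bundle of $P_\ep$, sections being antiperiodic in $\theta$. The two chiral parts of $D_{A_z}$ then have the form $D^P\pm\ep^{-1}\nabla^{A_z}_\theta$, where $D^P$ is the coupled operator on $P_\ep$. We take for $\psi^\pm$ the normalized section $e^{i\theta/2}\psi$. Then (i) holds for a suitable choice of the signs in $A_z$.

The square of $D_{A_0}$ is $(D^P)^2-\ep^{-2}(\nabla^{A_0}_\theta)^2$ in the even case. So in both cases Lemma \ref{Berger} shows that $\Ker D_{A_0}$ is spanned by $\psi^+$ and $\psi^-$. Choose $\gamma\leq1$ such that the nonzero eigenvalues of $D_{A_0}$ have modulus at least $2\gamma$. Since $|A_z-A_0|=|z|$ pointwise, (ii) follows.

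It remains to estimate the Yamabe constant. Put $y_\ep=s_\ep\vol(N_\ep)^{2/n}$, which tends to zero. Constant test functions give $Y(N_\ep)\leq y_\ep$. A torus of dimension $n-2m$ acts freely and isometrically on $N_\ep$, with quotient $B$. Write $u=\bar u+u'$, where $\bar u$ is the average of $u$ over this action. Then $E(u)=E(\bar u)+E(u')$.

We apply Proposition \ref{BV} on $B$, with $d=2m<n$ and $q=p$. In the normalized measure it gives
$$
s_\ep\big(\|\bar u\|_p^2-\|\bar u\|^2\big)\leq\scal_B\big(\|\bar u\|_p^2-\|\bar u\|^2\big)
\leq\frac{4(2m-1)}{n-2}\|d\bar u\|^2\leq a_n\|d\bar u\|^2 .
$$
In the Riemannian measure of $N_\ep$ this says that $E(\bar u)\geq y_\ep\|\bar u\|_p^2$.

After multiplication of the metric by $\ep^{-2}$, the manifolds $N_\ep$ have bounded curvature and fibers of fixed size. The volumes of their unit balls are therefore bounded below. Proposition \ref{Sob}, scaled back, gives $\|u'\|_p^2\leq C(\|du'\|^2+\ep^{-2}\|u'\|^2)$ with $C$ independent of $\ep$. Since $u'$ has mean zero on each fiber, $\ep^{-2}\|u'\|^2\leq\|du'\|^2$. Thus $\|u'\|_p^2\leq C\,E(u')$, as $a_n\geq2$.

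By the triangle and Cauchy--Schwarz inequalities, $\|u\|_p^2\leq(y_\ep^{-1}+C)E(u)$. Hence
$$
Y(N_\ep)=(1+o(1))\,4m(m+1)\vol(N_\ep)^{2/n}.
$$
On the other hand $|dA_z|$ is the constant $(m+1+O(\ep))\sqrt m$. This proves (\ref{ratio}).
\end{proof}

\section{Optimality on every manifold}

\begin{theorem}\label{optimal}
Assume that $M$ admits a metric of positive scalar curvature, and let $\kappa>1/(4\sqrt m)$. Then there are a metric $g$ on $M$ with $Y(M,g)>0$ and a real one-form $A$ supporting a zero mode such that $\|dA\|_{n/2}<\kappa\,Y(M,g)$.
\end{theorem}

The proof occupies the rest of the paper. We turn $N_\ep$ into $M$ by a connected sum at a point and, when $n$ is even, by a surgery on a circle. Both are performed at a small scale $\delta$.

\subsection{Estimates on the inserted pieces}
Fix a smooth function $\sigma$ on $\R$ with $0\leq\sigma''\leq1/4$, such that $\sigma(\tau)=0$ for $\tau\leq-3$ and $\sigma(\tau)=\tau$ for $\tau\geq3$. For $q\geq3$ and $0<\delta<e^{-3}\ep$, the {\em neck} of dimension $q$ is
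$$
Z^q=\big([-4,\infty)\times S^{q-1},\ \rho^2(d\tau^2+g_{S^{q-1}})\big),\qquad\rho=\delta e^{\sigma(\tau)} .
$$
It is a round cylinder of radius $\delta$ for $\tau\leq-3$. For $\tau\geq3$ it is the exterior of a ball in Euclidean space, and $\rho$ is the radial coordinate.

Let $M_0$ be the complement of a small ball in $M$. By the construction of Gromov and Lawson \cite{GL}, it has a metric $h$ of positive scalar curvature which, in polar coordinates near the boundary, is a round cylinder of radius one. Let $(\Sigma,h_\Sigma)$ be a disc of nonnegative curvature which near its boundary is a cylinder over the circle $\R/2\pi\Z$. We fix these metrics once and for all, and we form the complete manifolds
\begin{align*}
U_0&=(M_0,\delta^2h)\ \cup\ Z^n,\\
U_1&=\big(\Sigma\times S^{n-2},\ \ep^2h_\Sigma+\delta^2g_{S^{n-2}}\big)\ \cup\ \big((\R/2\pi\Z,\ep^2d\theta^2)\times Z^{n-1}\big).
\end{align*}
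The second one is used only for even $n$, so that $n-1\geq3$. We call the first part of each union the {\em cap}, and we put $\rho=\delta$ there.

\begin{lemma}\label{plug}
There is $c>0$, independent of $\ep$ and $\delta$, such that every Lipschitz function $u$ on $U_0$ or $U_1$ supported in $\{\rho\leq\ep\}$ satisfies
$$
Q(u)\geq c\,\big(\|du\|^2+\|u/\rho\|^2+\|u\|_p^2\big).
$$
\end{lemma}

\begin{proof}
The scalar curvature of $Z^q$ is
$$
\rho^{-2}\big((q-1)(q-2)(1-\sigma'^2)-2(q-1)\sigma''\big)\geq-n\rho^{-2}.
$$
Substitute $u=\rho^{-(q-2)/2}v$ and integrate by parts in $\tau$. There is no boundary term, because $\sigma'(-4)=0$. We get
$$
\int_{Z^q}4|du|^2+\scal\,u^2=\int4|dv|^2+\big((q-1)(q-2)-(q-2)\sigma'^2-2\sigma''\big)v^2,
$$
where the right hand side is computed in the metric $d\tau^2+g_{S^{q-1}}$. Since $0\leq\sigma'\leq1$, the coefficient of $v^2$ is at least $(q-2)^2-1/2\geq1/2$. Moreover $\int v^2=\int_{Z^q}u^2/\rho^2$. On $U_1$ we apply this for each $\theta$ and discard the derivative in $\theta$. On the caps the scalar curvature is at least a fixed positive multiple of $\delta^{-2}$. Hence $Q(u)\geq c_1\|u/\rho\|^2$ with a fixed $c_1>0$. The lower bound on the scalar curvature also gives $4\|du\|^2\leq Q(u)+n\|u/\rho\|^2$.

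For the last term we multiply the metric by $\rho^{-2}$. Then $U_0$ becomes a fixed manifold with a cylindrical end. The manifold $U_1$ becomes the product of the unit sphere $S^{n-2}$ with a surface. This surface consists of the disc $(\Sigma,(\ep/\delta)^2h_\Sigma)$ and the end
$$
d\tau^2+\ell(\tau)^2d\theta^2,\qquad\ell=\ep/\rho .
$$
The first two derivatives of $\log\ell$ are bounded by one, and $\ell\geq1$ on $\{\rho\leq\ep\}$. We change $\ell$ on $\{\rho>\ep\}$ so that it stays above $1/e$ and these derivatives stay bounded by an absolute constant. The resulting manifolds satisfy the hypotheses of Proposition \ref{Sob} uniformly in $\ep$ and $\delta$. Apply it to $w=\rho^{(n-2)/2}u$. Since $|d\log\rho|\leq1/\rho$ in the original metric, we obtain
$$
\|u\|_p^2\leq C\big(\|du\|^2+\|u/\rho\|^2\big)
$$
with a fixed $C$. The three estimates together prove the lemma.
\end{proof}

\subsection{The glued family}
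By Proposition \ref{model} we can now fix $\ep$ so small that $N=N_\ep$ satisfies
\begin{equation}\label{choice}
Y(N)\leq c/2,\qquad\max_{|z|\leq1}\|dA_z\|_{n/2}<\kappa\,Y(N).
\end{equation}
From now on constants may depend on $\ep$. The symbol $o(1)$ refers to $\delta\to0$ and is uniform for $|z|\leq1$.

Choose a point $W_0\in N$. For even $n$, choose also a circle $W_1=\{x_1\}\times\R/2\pi\Z$ which does not contain $W_0$. Let $r$ be the distance to their union $W$. We use normal coordinates near $W_0$. Near $W_1$ we use $\theta$ together with normal coordinates of $P_\ep$ at $x_1$. In these coordinates the metric $g_N$ differs from the flat metric $g_0$ by a tensor whose $j$-th derivatives are $O(r^{2-j})$, for $j\leq2$.

Let $\zeta$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\zeta_\delta=\zeta(r/\delta^{1/2})$. Near $W$ we replace $g_N$ by $g_0+\zeta_\delta(g_N-g_0)$, whose curvature is bounded uniformly in $\delta$. We then replace the flat region $\{r\leq\delta^{1/2}\}$ around $W_j$ by the part $\{\rho\leq\delta^{1/2}\}$ of $U_j$. This gives a closed Riemannian manifold $(X,g_\delta)$. We extend $\rho$ to $X$ by setting $\rho=r$ outside the inserted pieces.

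The manifold $X$ is diffeomorphic to $M$. Indeed, for even $n$ the surgery on $W_1$ produces
$$
(D^{n-1}\times S^1)\cup(S^{n-2}\times D^2)=S^n,
$$
so in both cases $X=S^n\#M$. We give $X$ the spin structure of $M$. On $\{\rho\geq2\delta^{1/2}\}$ it agrees with that of $N$. For odd $n$ this region is simply connected. For even $n$ its fundamental group is generated by the circle factor, which bounds a copy of $\Sigma$ in $X$.

Next we define one-forms $A_{\delta,z}$ on $X$, affine in $z$ and equal to $A_z$ on $\{\rho\geq2\delta^{1/2}\}$. Near $W_0$ we take $\zeta_\delta A_z$, extended by zero. Near $W_1$ we multiply only the $\eta$ term of $A_z$ by $\zeta_\delta$. The term in $d\theta$ is kept on the neck, and is extended over the cap by a fixed one-form on $\Sigma$ which equals $d\theta$ near the boundary.

Inside $\{\rho\leq2\delta^{1/2}\}$ the field $dA_{\delta,z}$ is supported in two kinds of regions. On the shells $\{\delta^{1/2}\leq\rho\leq2\delta^{1/2}\}$, which have volume $O(\delta^{(n-1)/2})$, it is $O(\delta^{-1/2})$. On the cap of $U_1$, which has volume $O(\delta^{n-2})$, it is bounded. Since $(n-1)/2>n/4$, we obtain
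\begin{equation}\label{field}
|dA_{\delta,z}|\leq C/\rho,\qquad\|dA_{\delta,z}\|_{n/2}\leq\|dA_z\|_{n/2}+o(1).
\end{equation}

On $\{\rho\leq\delta^{1/4}\}$ the metric $g_\delta$ differs from the metric of $U_j$ only where the latter is flat. There the relative difference is $O(\delta^{1/2})$, and the scalar curvature of $g_\delta$ is $O(1)=o(1)\rho^{-2}$. So for small $\delta$, Lemma \ref{plug} gives
\begin{equation}\label{inner}
Q(u)\geq\tfrac c2\big(\|u/\rho\|^2+\|u\|_p^2\big)\quad\text{for $u$ supported in }\{\rho\leq\delta^{1/4}\}\subset X .
\end{equation}
On $N$ we have Hardy's inequality, because the components of $W$ have codimension at least three. As $\scal_N>0$, it takes the form
\begin{equation}\label{Hardy}
\|u/r\|^2\leq C\,Q(u)\quad\text{on }N .
\end{equation}

Finally, we choose a smooth function $\vartheta$ of $\log\rho$ which is $0$ for $\rho\leq2\delta^{1/2}$ and $\pi/2$ for $\rho\geq\delta^{1/4}$, and which satisfies
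\begin{equation}\label{cutoff}
|d\vartheta|\leq\frac{C}{|\log\delta|\,\rho}.
\end{equation}
We put $\chi_1=\sin\vartheta$ and $\chi_2=\cos\vartheta$. A function or spinor multiplied by $\chi_1$ can be regarded as living on $X$ or on $N$. The metrics and the potentials agree on its support.

\subsection{End of the proof}
We write $\maD_z$ for the Dirac operator of $(X,g_\delta)$ coupled to $A_{\delta,z}$, and we assume from now on that $|z|\leq\gamma/4$.

\medskip
\underline{Step I: the Yamabe constant.}
Let $u$ be a function on $X$ and put $u_j=\chi_ju$. By (\ref{cutoff}), (\ref{Hardy}) and (\ref{inner}),
$$
\int|d\vartheta|^2u^2\leq o(1)\big(\|u_1/\rho\|^2+\|u_2/\rho\|^2\big)\leq o(1)\big(E(u_1)+E(u_2)\big).
$$
We have $E(u_1)\geq Y(N)\|u_1\|_p^2$ by definition. By (\ref{inner}) and (\ref{choice}), also $E(u_2)\geq Y(N)\|u_2\|_p^2$. Moreover
$$
\|u\|_p^2=\|u_1^2+u_2^2\|_{p/2}\leq\|u_1\|_p^2+\|u_2\|_p^2 .
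$$
So (\ref{IMS1}) gives $Y(X,g_\delta)\geq(1-o(1))Y(N)$. Together with (\ref{choice}) and (\ref{field}), this shows that for small $\delta$ and all $z$ under consideration,
$$
Y(X,g_\delta)>0,\qquad\|dA_{\delta,z}\|_{n/2}<\kappa\,Y(X,g_\delta).
$$
It remains to find one value of $z$ for which $\maD_z$ has a kernel.

\medskip
\underline{Step II: the spectral gap.}
Put $\Psi^\pm=\chi_1\psi^\pm$. Let $\phi$ be a spinor on $X$ orthogonal to $\Psi^+$ and $\Psi^-$, and put $\phi_j=\chi_j\phi$. Then $\phi_1$ is orthogonal to $\psi^+$ and $\psi^-$ on $N$. By Proposition \ref{model}(ii), and then by (\ref{Hardy}) and (\ref{Kato}),
$$
\|\maD_z\phi_1\|\geq\gamma\|\phi_1\|,\qquad
\|\phi_1/\rho\|^2\leq C\big(\|\maD_z\phi_1\|^2+\|\phi_1\|^2\big)\leq C'\|\maD_z\phi_1\|^2 .
$$
On the support of $\phi_2$ we have $\rho\leq\delta^{1/4}$. So (\ref{Kato}), (\ref{inner}) and (\ref{field}) give, for small $\delta$,
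$$
\|\maD_z\phi_2\|^2\geq\Big(\frac c8-C\delta^{1/4}\Big)\|\phi_2/\rho\|^2\geq\frac c{16}\|\phi_2/\rho\|^2\geq\gamma^2\|\phi_2\|^2 .
$$
Inserting these estimates and (\ref{cutoff}) into (\ref{IMS2}), we obtain
\begin{equation}\label{gap}
\|\maD_z\phi\|^2\geq(1-o(1))\big(\|\maD_z\phi_1\|^2+\|\maD_z\phi_2\|^2\big)\geq\frac{\gamma^2}2\|\phi\|^2 .
\end{equation}

\medskip
\underline{Step III: the small eigenvalue.}
The function $r^{-2}$ is integrable on $N$, so $\|d\chi_1\|=o(1)$ by (\ref{cutoff}). With Proposition \ref{model}(i) this gives
\begin{equation}\label{quasi}
\|\Psi^\pm\|=1+o(1),\qquad\|\maD_z\Psi^+-z\Psi^-\|=o(1),\qquad\|\maD_z\Psi^--\bar z\Psi^+\|=o(1).
\end{equation}
We apply the min-max principle to $\maD_z^2$ on the sections of $S^\pm$. By (\ref{gap}) there is at most one eigenvalue below $\gamma^2/2$, counted with multiplicity. By (\ref{quasi}) there is an eigenvalue not exceeding $\gamma^2/16+o(1)$.

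Let $\Pi_z^\pm$ be the spectral projection of $\maD_z^2$ on $S^\pm$ for the interval $[0,\gamma^2/4]$. For small $\delta$ it has rank one. It depends continuously on $z$, since $\gamma^2/4$ is not in the spectrum and $\maD_z$ depends affinely on $z$ through bounded terms. We also have $\maD_z\Pi_z^+=\Pi_z^-\maD_z$ on $S^+$. Furthermore
$$
\|(1-\Pi_z^\pm)\Psi^\pm\|^2\leq\frac2{\gamma^2}\|\maD_z\Psi^\pm\|^2\leq\frac18+o(1).
$$
Hence, for small $\delta$, we have $\|\Pi_z^\pm\Psi^\pm\|^2\geq1/2$, and $\Pi_z^\pm\Psi^\pm$ spans the range of $\Pi_z^\pm$.

\medskip
\underline{Step IV: the crossing.}
Consider the continuous function
$$
w(z)=\big\langle\maD_z\Pi_z^+\Psi^+,\ \Pi_z^-\Psi^-\big\rangle_{L^2},\qquad z\in\K,\quad|z|\leq\gamma/4 .
$$
It takes values in $\K$. Indeed, for odd $n$ the two projected sections coincide and $\maD_z$ is self-adjoint. By (\ref{quasi}),
$$
w(z)=\big\langle\maD_z\Psi^+,\Pi_z^-\Psi^-\big\rangle_{L^2}=z\,\|\Pi_z^-\Psi^-\|^2+o(1).
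$$
So for small $\delta$ we have $\operatorname{Re}(\bar z\,w(z))>0$ whenever $|z|=\gamma/4$. For odd $n$ this means that $w$ changes sign. For even $n$ it means that $w$ has winding number one on the boundary circle. In both cases $w$ vanishes at some $z$.

For this $z$, the section $\maD_z\Pi_z^+\Psi^+$ lies in the line spanned by $\Pi_z^-\Psi^-$ and is orthogonal to it, so it is zero. Thus $\Pi_z^+\Psi^+$ is a zero mode for $A_{\delta,z}$. With Step I, this proves Theorem \ref{optimal}. \qed

\end{document}
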